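# Zero-Forcing Beamforming in Network MIMO: A Short Proof of the Large System Limit and the Power Split of Individual Beams

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a cluster of cooperating base stations that serves groups of single-antenna users by linear zero-forcing beamforming. Huh, Tulino and Caire found the large-system limit of the power drawn by each user group from each base station, that is, of the normalized squared Frobenius norms of the blocks of the column-normalized pseudo-inverse of the channel matrix. We give a short, self-contained proof of their theorem and of the limit of the zero-forcing gains on which it rests. The gains follow from a projection identity and the law of large numbers for quadratic forms. The powers then follow from the gains by a one-line inequality. No regularization, spectral limit theorem or bound on extreme singular values is used. The argument applies uniformly to the individual beams. It therefore also proves two conjectures of the same authors: the power split of every beam has a deterministic limit, and equal power within each group is asymptotically optimal under per-base station constraints.

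## I. INTRODUCTION

In a network MIMO downlink, several base stations (BSs) transmit jointly, but each has its own power budget. The analysis of *Linear Zero-Forcing Beamforming* (LZFB) then requires two quantities for each user: the gain of its beam, and the share of the beam's power that each BS supplies. Both are functions of the pseudo-inverse of a channel matrix whose entries have unequal variances, owing to pathloss.

Huh, Tulino and Caire [1] studied these quantities when the numbers of users and antennas grow proportionally. Their Theorem 1 gives the limiting gains. Their Theorem 2, the main random matrix result of [1], gives the limiting power shares summed over a user group. The first is deduced from results on matrices with a variance profile [2] through a high-SNR limit. The second needs, in addition, a row-deletion lemma, a lower bound on the smallest eigenvalue of the Gram matrix, and the limit of a perturbed resolvent, which is then differentiated.

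In this work we prove both theorems from first principles. Specifically: 1) We obtain the gains by computing the row and column sums of one array of quadratic forms. These forms involve only orthogonal projections, which are automatically bounded. 2) We obtain the power shares with no further probabilistic estimate. A gain is a minimum of squared norms, so it is concave in the pathloss scaling of any one BS, and its logarithmic derivative is the power share of that BS. The linear system found in [1] is the derivative of the fixed-point equation for the gains, and we also show that it is nonsingular. 3) Our limits hold uniformly over the users, which settles the two conjectures stated before Theorem 2 in [1].

Most related analyses reach zero-forcing through a regularized inverse, for which deterministic equivalents are available [3]. Wagner, Couillet, Debbah and Slock [4] let the regularization vanish under the assumption that the smallest eigenvalue stays away from zero. Recent studies of least squares with a variance profile [5], [6] control the same passage by local spectral laws [7]. These works cover models that we do not consider, and their machinery is correspondingly heavier.

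The closest precedent for our first step is due to Dereziński, Liang, Liao and Mahoney [8]. They work directly with the residual projection, and use the second identity in (5) below to approximate its expectation for identically distributed vectors. We apply that identity blockwise and pathwise, with covariances that differ between groups. Our uniqueness argument is the scaling argument of Yates [9]. Differentiating a deterministic equivalent in an auxiliary parameter is a familiar device, used in [1] and [10] among others, and justifying such a step by convexity goes back to Griffiths [11]. The contribution of our second step is the choice of the function to differentiate, namely the gain of a single user under a rescaling of a single BS.

Section II sets up the model and records the geometry of the beams. Section III states the limit theorems and their consequence for power allocation, and Section IV concludes. The proofs are in the appendices.

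## II. FINITE DIMENSIONAL SYSTEM

### A. System Setup

We use the model of [1, Sec. II]. The cluster has $B$ BSs with $\gamma N$ antennas each, and group $k=1,\ldots,A$ has $\mu_kN$ active users. The parameters $A$, $B$, $\gamma>0$, $\mu_k\in[0,1]$ and the pathloss coefficients $\beta_{m,k}>0$ are fixed, and $N\to\infty$ through values for which all dimensions are integers. The total load $\mu=\sum_k\mu_k$ satisfies $0<\mu<\gamma B$ (see Remark 1 for $\mu=\gamma B$).

Index the active users by $j=1,\ldots,\mu N$, and let $k(j)$ be the group of user $j$. Let $\boldsymbol\Phi_m$ be the diagonal projection onto the antennas of BS $m$. The $\gamma BN\times\mu N$ channel matrix $\mathbf H$ has columns

$$\mathbf h_j=\frac1{\sqrt N}\,\mathbf D_{k(j)}^{1/2}\mathbf x_j,\qquad \mathbf D_k=\sum_{m=1}^B\beta_{m,k}^2\boldsymbol\Phi_m, \tag{1}$$

where the $\mathbf x_j$ are independent $\mathcal{CN}(\mathbf 0,\mathbf I)$ vectors. Almost surely, $\mathbf H$ has full column rank.

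The beam $\mathbf v_j$ is the $j$-th column of $\mathbf H^+=\mathbf H(\mathbf H^{\mathsf H}\mathbf H)^{-1}$, scaled to unit norm. Its *gain* and its *power share* at BS $m$ are

$$\lambda_j=\frac1{[(\mathbf H^{\mathsf H}\mathbf H)^{-1}]_{j,j}},\qquad w_{m,j}=\|\boldsymbol\Phi_m\mathbf v_j\|^2. \tag{2}$$

In [1] these are written $\Lambda_k^{(i)}(\boldsymbol\mu)$ and $N\theta_{m,k}^{(i)}(\boldsymbol\mu)$. The normalized squared Frobenius norm of block $(m,k)$ of the precoder is

$$\theta_{m,k}=\frac1N\sum_{j:\,k(j)=k}w_{m,j}. \tag{3}$$

### B. Beams as Projections

Let $\mathcal S_j$ be the span of the columns other than $\mathbf h_j$. Let $\mathbf Q_j$ be the orthogonal projection onto $\mathcal S_j^\perp$, and $\mathbf Q$ the orthogonal projection onto the orthogonal complement of all the columns. Put $\mathbf r_j=\mathbf Q_j\mathbf h_j$.

The vector $\mathbf r_j/\|\mathbf r_j\|^2$ lies in the column space of $\mathbf H$, is orthogonal to $\mathcal S_j$, and has inner product $1$ with $\mathbf h_j$. These properties characterize the $j$-th column of $\mathbf H^+$, whose squared norm is $1/\lambda_j$. Hence

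$$\lambda_j=\|\mathbf r_j\|^2=\mathbf h_j^{\mathsf H}\mathbf r_j=\min_{\mathbf y\in\mathbf h_j+\mathcal S_j}\|\mathbf y\|^2,\qquad \mathbf v_j=\frac{\mathbf r_j}{\sqrt{\lambda_j}}. \tag{4}$$

Since the column space is the orthogonal sum of $\mathcal S_j$ and the line through $\mathbf v_j$, we also have

$$\mathbf Q_j=\mathbf Q+\mathbf v_j\mathbf v_j^{\mathsf H},\qquad \mathbf I-\mathbf Q=\mathbf H^+\mathbf H^{\mathsf H}=\sum_j\frac{\mathbf r_j\mathbf h_j^{\mathsf H}}{\lambda_j}. \tag{5}$$

## III. LARGE SYSTEM LIMIT

### A. Asymptotic Analysis

We begin with the gains. The following is [1, Theorem 1], with convergence uniform over the users.

*Theorem 1:* The equations

$$\eta_m=1-\sum_{q=1}^A\mu_q\frac{\eta_m\beta_{m,q}^2}{\gamma\sum_{\ell=1}^B\eta_\ell\beta_{\ell,q}^2},\qquad m=1,\ldots,B, \tag{6}$$

have exactly one solution $\boldsymbol\eta\in[0,1]^B\setminus\{\mathbf 0\}$, and its components are positive. Almost surely,

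$$\max_j|\lambda_j-\Lambda_{k(j)}|\to0,\qquad\text{where }\ \Lambda_k=\gamma\sum_{m=1}^B\beta_{m,k}^2\eta_m. \tag{7}$$

*Proof:* See Appendix A. ∎

For the power shares, let $\mathbf b_\ell=(\beta_{\ell,1}^2,\ldots,\beta_{\ell,A}^2)^{\mathsf T}$ and

$$\mathbf M=\left[\sum_{\ell=1}^B\eta_\ell^2\mathbf b_\ell\mathbf b_\ell^{\mathsf T}\right]\operatorname{diag}\left(\frac{\mu_1}{\Lambda_1^2},\ldots,\frac{\mu_A}{\Lambda_A^2}\right). \tag{8}$$

*Theorem 2:* For each $m$, the linear system

$$[\mathbf I-\gamma\mathbf M]\,\boldsymbol\xi_m=\gamma\mathbf M\mathbf b_m \tag{9}$$

has a unique solution $\boldsymbol\xi_m=(\xi_{m,1},\ldots,\xi_{m,A})^{\mathsf T}$. Almost surely,

$$\max_{m,j}|w_{m,j}-\omega_{m,k(j)}|\to0,\qquad\text{where }\ \omega_{m,k}=\frac{\eta_m^2(\beta_{m,k}^2+\xi_{m,k})}{\sum_{\ell=1}^B\eta_\ell\beta_{\ell,k}^2}. \tag{10}$$

In particular, for all $m$ and $k$, almost surely,

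$$\lim_{N\to\infty}\theta_{m,k}=\frac{\mu_k\eta_m^2(\beta_{m,k}^2+\xi_{m,k})}{\sum_{\ell=1}^B\eta_\ell\beta_{\ell,k}^2}. \tag{11}$$

*Proof:* See Appendix B. ∎

The limit (11) is [1, Theorem 2]. The stronger statement (10) is the convergence of individual beams conjectured there. The conjecture as printed compares $w_{m,j}$ with $\theta_{m,k}$. The comparison must be with $\theta_{m,k}/\mu_k$, because $\sum_mw_{m,j}=1$ while $\sum_m\theta_{m,k}=\mu_k$.

*Remark 1:* The condition $\mu<\gamma B$ is implicit in the two theorems of [1]. Indeed, summing (6) over $m$ gives $\sum_m\eta_m=B-\mu/\gamma$. At $\mu=\gamma B$ this forces $\boldsymbol\eta=\mathbf 0$, where (6) and (11) are undefined. In that case $\mathbf Q=\mathbf 0$, and the estimate (17) below, which does not use the strict inequality, shows that $\max_j\lambda_j\to0$ almost surely. ◇

### B. Power Allocation under Per-BS Power Constraints

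Fix group weights $W_k\ge0$ and budgets $P_m>0$. For a given channel, consider the problem

$$\max_{q_j\ge0}\ \frac1N\sum_jW_{k(j)}\log(1+\lambda_jq_j)\quad\text{subject to}\quad\frac1N\sum_jw_{m,j}q_j\le P_m,\quad m=1,\ldots,B. \tag{12}$$

Let $R_N$ be its optimal value, and $R_N^{\rm eq}$ the optimal value when the users of each group must receive equal powers. The second conjecture of [1] is that this restriction is asymptotically harmless.

*Corollary 1:* Almost surely, $R_N-R_N^{\rm eq}\to0$.

*Proof:* See Appendix C. ∎

## IV. CONCLUSIONS

We derived the large-system gains and per-BS powers of LZFB from the description of a beam as a least-squares residual. The only probabilistic step is the concentration of quadratic forms that yields the gains. The power shares are the logarithmic derivatives of the gains with respect to the pathloss scalings, and they inherit both the convergence of the gains and its uniformity over the users. This uniformity justifies the equal power allocation within groups adopted in [1].

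## APPENDIX A
## PROOF OF THEOREM 1

We need the following standard form of the trace lemma (cf. [12]), which we prove for completeness.

*Lemma 1:* For each $N$, consider $O(N)$ pairs $(\mathbf x,\mathbf C)$. In each pair, $\mathbf x\sim\mathcal{CN}(\mathbf 0,\mathbf I_{\gamma BN})$ is independent of the matrix $\mathbf C$, whose spectral norm is at most a fixed constant $K$. Then the maximum of $|\mathbf x^{\mathsf H}\mathbf C\mathbf x-\operatorname{tr}\mathbf C|/N$ over the pairs tends to zero almost surely.

*Proof:* Treating the Hermitian and skew-Hermitian parts separately, we may assume that $\mathbf C$ is Hermitian. Given $\mathbf C$, unitary invariance shows that $\mathbf x^{\mathsf H}\mathbf C\mathbf x-\operatorname{tr}\mathbf C$ is distributed as $\sum_ic_i(|x_i|^2-1)$, with $|c_i|\le K$. Expand the sixth moment of this sum. A term vanishes if some index occurs exactly once. The other terms involve at most three distinct indices, so there are $O(N^3)$ of them, and they are uniformly bounded. By Markov's inequality, a deviation larger than $\varepsilon N$ has probability $O(N^{-3})$. A union bound gives $O(N^{-2})$, and the Borel–Cantelli lemma applies. ∎

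For $\boldsymbol\eta\in[0,1]^B\setminus\{\mathbf 0\}$, write

$$L_k(\boldsymbol\eta)=\gamma\sum_\ell\beta_{\ell,k}^2\eta_\ell,\qquad s_m(\boldsymbol\eta)=\sum_q\frac{\mu_q\beta_{m,q}^2}{L_q(\boldsymbol\eta)}.$$

Then (6) reads

$$\eta_m+\eta_ms_m(\boldsymbol\eta)=1,\qquad m=1,\ldots,B, \tag{13}$$

so every solution has positive components.

*1) Uniqueness:* Let $\boldsymbol\eta$ and $\boldsymbol\eta'$ be solutions, and let $c=\max_\ell\eta_\ell/\eta_\ell'$ be attained at $\ell=m$. Then $L_q(\boldsymbol\eta)\le cL_q(\boldsymbol\eta')$ for all $q$, so $s_m(\boldsymbol\eta)\ge s_m(\boldsymbol\eta')/c$. Therefore

$$1=\eta_m+\eta_ms_m(\boldsymbol\eta)\ge c\eta_m'+\eta_m's_m(\boldsymbol\eta')=1+(c-1)\eta_m'.$$

Thus $c\le1$, that is, $\boldsymbol\eta\le\boldsymbol\eta'$ componentwise. By symmetry, the two solutions are equal.

*2) Existence and convergence:* Define

$$\widehat\eta_m=\frac{\operatorname{tr}(\boldsymbol\Phi_m\mathbf Q)}{\gamma N},\qquad a_{m,j}=\mathbf h_j^{\mathsf H}\boldsymbol\Phi_m\mathbf r_j. \tag{14}$$

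Since $\operatorname{tr}\mathbf Q=(\gamma B-\mu)N$, the vector $\widehat{\boldsymbol\eta}$ belongs to the compact set

$$\mathcal K=\Big\{\boldsymbol\eta\in[0,1]^B:\ \sum_m\eta_m=B-\mu/\gamma\Big\}.$$

On $\mathcal K$, each $L_k$ is at least $(\gamma B-\mu)\min_{m,q}\beta_{m,q}^2>0$, and each $s_m$ is continuous. By (4) and (5), we have the exact identities

$$\sum_ma_{m,j}=\lambda_j,\qquad\sum_j\frac{a_{m,j}}{\lambda_j}=\operatorname{tr}\big(\boldsymbol\Phi_m(\mathbf I-\mathbf Q)\big)=\gamma N(1-\widehat\eta_m). \tag{15}$$

Now $a_{m,j}=\mathbf x_j^{\mathsf H}\mathbf C\mathbf x_j/N$ with $\mathbf C=\mathbf D_{k(j)}^{1/2}\boldsymbol\Phi_m\mathbf Q_j\mathbf D_{k(j)}^{1/2}$. This matrix is independent of $\mathbf x_j$ and has norm at most $\max_{\ell,k}\beta_{\ell,k}^2$. By (5),

$$\operatorname{tr}\mathbf C=\beta_{m,k(j)}^2\operatorname{tr}(\boldsymbol\Phi_m\mathbf Q_j)=\beta_{m,k(j)}^2(\gamma N\widehat\eta_m+w_{m,j}),\qquad 0\le w_{m,j}\le1.$$

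Lemma 1 therefore gives, almost surely and uniformly in $m$ and $j$,

$$a_{m,j}=\gamma\beta_{m,k(j)}^2\widehat\eta_m+o(1). \tag{16}$$

Fix a realization for which (16) holds. The first identity in (15) becomes

$$\lambda_j=L_{k(j)}(\widehat{\boldsymbol\eta})+o(1), \tag{17}$$

uniformly in $j$, so the $\lambda_j$ are eventually bounded away from zero. Substituting (16) and (17) into the second identity and dividing by $\gamma N$, we obtain

$$\widehat\eta_ms_m(\widehat{\boldsymbol\eta})=1-\widehat\eta_m+o(1).$$

Hence every limit point of $\widehat{\boldsymbol\eta}$ solves (13). Since $\mathcal K$ is compact, a solution $\boldsymbol\eta$ exists, and by uniqueness $\widehat{\boldsymbol\eta}\to\boldsymbol\eta$. Now (7) follows from (17). ∎

## APPENDIX B
## PROOF OF THEOREM 2

Fix $m$. For $t>0$, let $\mathbf T=\mathbf I+(t-1)\boldsymbol\Phi_m$. The matrix $\mathbf T^{1/2}\mathbf H$ is again of the form (1), with $\beta_{\ell,k}^2$ replaced by $t_\ell\beta_{\ell,k}^2$, where $t_m=t$ and $t_\ell=1$ for $\ell\ne m$. Denote its gains by $\lambda_j(t)$, and their limits from Theorem 1 by $\Lambda_k(t)$.

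Apply (4) to $\mathbf T^{1/2}\mathbf H$ and try $\mathbf y=\mathbf r_j$ in the minimum. This gives the key inequality

$$\lambda_j(t)=\min_{\mathbf y\in\mathbf h_j+\mathcal S_j}\mathbf y^{\mathsf H}\mathbf T\mathbf y\ \le\ \lambda_j\big(1+(t-1)w_{m,j}\big). \tag{18}$$

Taking $t=1\pm\varepsilon$ with $0<\varepsilon<1$, we obtain

$$\frac{\lambda_j(1+\varepsilon)-\lambda_j}{\varepsilon\lambda_j}\ \le\ w_{m,j}\ \le\ \frac{\lambda_j-\lambda_j(1-\varepsilon)}{\varepsilon\lambda_j}. \tag{19}$$

By Theorem 1, almost surely for all $\varepsilon\in\{1/2,1/3,\ldots\}$, both bounds converge uniformly in $j$ to the same expressions with $\Lambda_{k(j)}$ in place of $\lambda_j$. Let $N\to\infty$ and then $\varepsilon\to0$. We see that (10) will follow once we show that (9) is nonsingular and that each $\Lambda_k(t)$ is differentiable at $t=1$, with

$$\Lambda_k'(1)/\Lambda_k=\omega_{m,k}. \tag{20}$$

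The rest of the proof is deterministic. For $\mathbf z\in(0,\infty)^A$, set

$$\sigma_\ell(\mathbf z)=\sum_q\frac{\mu_q\beta_{\ell,q}^2}{z_q},\qquad F_k(\mathbf z,t)=\gamma\sum_\ell\frac{t_\ell\beta_{\ell,k}^2}{1+t_\ell\sigma_\ell(\mathbf z)}.$$

By (13), the vector $\boldsymbol\Lambda(t)=(\Lambda_1(t),\ldots,\Lambda_A(t))^{\mathsf T}$ solves $\mathbf z=\mathbf F(\mathbf z,t)$. It is the only positive solution. Indeed, for any positive solution $\mathbf z$, the numbers $1/(1+t_\ell\sigma_\ell(\mathbf z))$ solve (13) for the rescaled coefficients, so they are determined by Theorem 1, and they in turn determine $\mathbf z$.

At $(\mathbf z,t)=(\boldsymbol\Lambda,1)$ we have $1/(1+\sigma_\ell(\boldsymbol\Lambda))=\eta_\ell$. Hence, at this point,

$$\frac{\partial F_k}{\partial t}=\gamma\eta_m^2\beta_{m,k}^2,\qquad\frac{\partial F_k}{\partial z_q}=\gamma\sum_\ell\eta_\ell^2\beta_{\ell,k}^2\beta_{\ell,q}^2\frac{\mu_q}{\Lambda_q^2}=\gamma M_{k,q}. \tag{21}$$

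The matrix $\gamma\mathbf M$ has nonnegative entries, and

$$(\gamma\mathbf M\boldsymbol\Lambda)_k=\gamma\sum_\ell\beta_{\ell,k}^2\eta_\ell^2\sigma_\ell(\boldsymbol\Lambda)=\gamma\sum_\ell\beta_{\ell,k}^2\eta_\ell(1-\eta_\ell)<\Lambda_k.$$

It is therefore a strict contraction for the norm $\max_k|z_k|/\Lambda_k$, and $\mathbf I-\gamma\mathbf M$ is invertible.

The implicit function theorem now provides a differentiable positive solution of $\mathbf z=\mathbf F(\mathbf z,t)$ for $t$ near $1$, which must be $\boldsymbol\Lambda(t)$. By (21) and (9),

$$\boldsymbol\Lambda'(1)=\gamma\eta_m^2[\mathbf I-\gamma\mathbf M]^{-1}\mathbf b_m=\gamma\eta_m^2(\mathbf b_m+\boldsymbol\xi_m).$$

Dividing the $k$-th component by $\Lambda_k=\gamma\sum_\ell\eta_\ell\beta_{\ell,k}^2$ gives (20), and hence (10). Summing over the $\mu_kN$ users of group $k$ and dividing by $N$ gives (11). ∎

## APPENDIX C
## PROOF OF COROLLARY 1

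Let $\delta_N$ be the larger of the maxima in (7) and (10), so that $\delta_N\to0$ almost surely. Put $P=\sum_mP_m$ and $W=\max_kW_k$, and take natural logarithms.

Let $\mathbf q$ be optimal in (12), and obtain $\bar{\mathbf q}$ by averaging the powers within each group. Summing the constraints gives $\frac1N\sum_j\bar q_j=\frac1N\sum_jq_j\le P$. For either allocation, replacing $w_{m,j}$ by $\omega_{m,k(j)}$ therefore changes the power of BS $m$ by at most $\delta_NP$. Likewise, replacing $\lambda_j$ by $\Lambda_{k(j)}$ changes the objective by at most $W\delta_NP$.

After these replacements, $\mathbf q$ and $\bar{\mathbf q}$ use the same power at every BS, and by Jensen's inequality the objective of $\bar{\mathbf q}$ is at least that of $\mathbf q$. So in the actual problem, $\bar{\mathbf q}$ exceeds each budget by at most $2\delta_NP$, and its objective is at least $R_N-2W\delta_NP$.

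With $\varepsilon_N=2\delta_NP/\min_mP_m$, the allocation $\bar{\mathbf q}/(1+\varepsilon_N)$ is feasible. This scaling lowers each logarithm by at most $\log(1+\varepsilon_N)$. Thus

$$0\le R_N-R_N^{\rm eq}\le2W\delta_NP+W\mu\log(1+\varepsilon_N)\to0.\qquad∎$$
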